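\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\stat}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}
\newcommand{\pf}{\noindent\textsc{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
\LARGE{A Sharp Energy-Area Inequality for Bubbles in\\ Asymptotically Anti-de Sitter Initial Data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{The Energy and the Area of a Bubble}

\subsection{Introduction}

We determine the least energy of time-symmetric, asymptotically Anti-de Sitter (AdS) initial data with toroidal infinity, as a function of the area of their bubble, among data that are invariant under translations along the bubble. The bubble is the codimension two cycle on which one circle of the torus at infinity shrinks to a point.

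Horowitz and Myers \cite{HM} conjectured that the AdS soliton has the least energy when the area is not prescribed. This was checked for a class of symmetric metrics in \cite{BCHMN}, and proved by Brendle and Hung \cite{BH} in dimensions 3 to 7. Horowitz, Wang and Ye \cite{HWY} then proposed a refinement $E\geq E_{\min}(A)$, where $A$ is the area of the bubble, as a codimension two analogue of the Penrose inequality. They approximated $E_{\min}$ numerically, using doubly warped vacuum metrics. They asked for an analytic formula and a proof, and whether the bound is attained by a unique solution.

Our purpose is to answer these questions for toroidal infinity, in every dimension.

\subsection{Definitions and Notations}

Let $n\geq3$, let $(T,\delta)$ be a flat torus of dimension $n-2$ and volume $|T|$, and let $s>0$. We set
$$k=n-2,\qquad N=\frac{n(n-1)}2,\qquad \omega=\frac{2\pi}s,\qquad \ell_*=\frac{2\omega}n .$$
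Our manifold is $M=\mathbb R^2\times T$. Near infinity, $\mathbb R^2$ carries polar coordinates $(r,\chi)$ with $\chi\in\mathbb R/s\mathbb Z$. We write $\gamma=d\chi^2+\delta$ and $\bar g=r^{-2}dr^2+r^2\gamma$.

\stat{Definition}{A smooth metric $g$ on $M$ is admissible if $\Scal^g\geq-2N$ and
$$g=\bar g+r^{2-n}Q+e,\qquad |e|_{\bar g}+|\bar\nabla e|_{\bar g}=o(r^{-n}),$$
for a smooth symmetric 2-tensor $Q$ on $\mathbb R/s\mathbb Z\times T$. It is vacuum if $\Scal^g=-2N$. Its energy is
$$E(g)=\frac n{16\pi}\int \mathrm{tr}_\gamma Q\;\mathrm{dVol}_\gamma .$$
Its area $A(g)$ is the infimum of the volumes of the $k$-cycles homologous to $\{0\}\times T$.}

It is convenient to use the energy density and the area radius
$$\varepsilon(g)=\frac{16\pi E(g)}{s|T|},\qquad \ell(g)=\Big(\frac{A(g)}{|T|}\Big)^{1/k}.$$
We say that $g$ is $T$-invariant if the translations of $T$ are isometries. We say that it is doubly warped if
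\begin{equation}\label{dw}
g=d\rho^2+a(\rho)^2d\chi^2+b(\rho)^2\delta,\qquad a(0)=0,\quad a'(0)=\omega,\quad b'(0)=0,
\end{equation}
with $r$ proportional to $e^\rho$ near infinity. In that case $\ell(g)=\min b$, because the closed form $(\min b)^k\,\mathrm{dVol}_\delta$ has comass at most 1. The AdS soliton is the doubly warped vacuum metric with $b(0)=\ell_*$ and $a=b'=b\sqrt{1-(\ell_*/b)^n}$. It has $\varepsilon=-\ell_*^n$.

For $\lambda>\sqrt N$ we put
$$\bar\lambda=\frac N\lambda,\qquad h_0=\lambda+\bar\lambda,\qquad D=\sqrt{h_0^2-n^2},\qquad \theta=\frac1D\,\mathrm{arsinh}\frac Dn,\qquad \ell_\lambda=\frac{\omega\, e^{\lambda\theta}}{\sqrt{\lambda^2-N}} .$$
The map $\lambda\mapsto\ell_\lambda$ is a decreasing bijection onto $(\ell_*,\infty)$ (cf. section 5.1).

\stat{Definition}{The function $F:[0,\infty)\to\mathbb R$ is given by
$$F(\ell)=-\ell_*^n\quad\text{if }\ell\leq\ell_*,\qquad\qquad F(\ell_\lambda)=\frac2n\big((n-1)\bar\lambda-\lambda\big)\,e^{-h_0\theta}\,\ell_\lambda^n .$$}

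This function is continuous, and strictly increasing on $[\ell_*,\infty)$.

\subsection{Statement of the Results and Comments}

\stat{Energy-Area Theorem}{Let $n\geq3$.\\
(i) Every $T$-invariant admissible metric satisfies $\varepsilon(g)\geq F(\ell(g))$.\\
(ii) For all $\ell>0$ and $\eta>0$ there is a doubly warped admissible vacuum metric, with $b'>0$ for $\rho>0$, such that $\ell(g)=\ell$ and $\varepsilon(g)<F(\ell)+\eta$.}

Thus $F$ is the exact infimum in the class considered in \cite{HWY}. It remains the infimum when the rotational symmetry is dropped and matter of non-negative energy density is allowed. For $n=3$, part (i) needs a single Killing vector field. For $\ell(g)>\ell_*$ it is strictly stronger than the Horowitz-Myers bound.

The answer differs from the numerical curve of \cite{HWY} at both ends. That curve returns to 0 when the area tends to 0, whereas the infimum equals the energy of the soliton for all $\ell\leq\ell_*$. For large bubbles the growth rate found in \cite{HWY} is correct, but the optimal constant is smaller (cf. section 5.2).

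In section 2.3 we construct, for each $\ell>\ell_*$, a doubly warped vacuum metric $g_\ell$ which is $C^{1,1}$ but not $C^2$. It consists of the product of $T$ with a hyperbolic disc, surrounded by a static exterior. These metrics describe the equality case.

\stat{Theorem}{Let $g$ be doubly warped and admissible, except that $a,b$ need only be locally $C^{1,1}$. Then $\varepsilon(g)=F(\ell(g))$ if and only if $g$ is the AdS soliton or one of the metrics $g_\ell$. In particular the soliton is the only smooth doubly warped metric that attains the bound.}

By \cite{BH}, every admissible metric satisfies $\varepsilon(g)\geq-\ell_*^n$ when $3\leq n\leq7$. In these dimensions and for $\ell\leq\ell_*$, the number $F(\ell)$ is therefore the infimum over all admissible metrics of area radius $\ell$, with no symmetry. For $\ell>\ell_*$ we do not prove (i) without $T$-invariance, and that case remains open. We do not treat the conformal infinity $S^1\times S^2$, which is also studied in \cite{HWY}.

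The proof of (i) builds on the two-dimensional monotonicity formula of Brendle and Hung. That formula applies the Gauss-Bonnet theorem to curves parallel to the boundary, in the manner of Fiala \cite{Fi} and Hartman \cite{Ha}. The new ingredient is to move the curves with a speed that depends on the size of the orbits. The speed comes from a Hamilton-Jacobi equation in which the prescribed area acts as an obstacle. The proof of (ii) uses a vacuum version of the drawstrings of Lee, Naber and Neumayer \cite{LNN} and of Kazaras and Xu \cite{KX1,KX2}.

\subsection{Organisation of the Paper}

Section 2 reduces the curvature assumption to an inequality on a disc and constructs the metrics $g_\ell$. Section 3 contains the proof of the energy-area theorem, and section 4 treats the equality case. The appendix establishes the elementary properties of $F$ and compares it with the numerical results.

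\section{Geometric Background}

\subsection{Reduction to a Weighted Disc}

Let $g$ be $T$-invariant and admissible. We give $\mathbb R^2=M/T$ the quotient metric, with Gauss curvature $K$. We write the volume of an orbit as $b^k|T|$ and put $\psi=k\log b$. Every orbit is homologous to $\{0\}\times T$, so that $b\geq\ell(g)$.

The orbits are flat, and their second fundamental form $\mathrm{II}$ has trace $-\nabla\psi$. O'Neill's formula \cite[Chapter 9]{Be} gives $\Scal^g\leq 2K-2\Delta\psi-|\nabla\psi|^2-|\mathrm{II}|^2$. Since $|\mathrm{II}|^2\geq|\nabla\psi|^2/k$,
\begin{equation}\label{curv}
\Delta\psi-K\leq N-\frac{k+1}{2k}|\nabla\psi|^2 .
\end{equation}
The hypersurface lying over a curve with normal $\nu$ and geodesic curvature $\kappa$ has mean curvature $H=\kappa+\partial_\nu\psi$. On the circle $\{r=R\}$ we have $b=R(1+o(1))$, and the length is $sR(1+o(1))$. Moreover $H=n-1-\frac n2R^{-n}\mathrm{tr}_\gamma Q+o(R^{-n})$ there. The average of $H$ over this circle is thus
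\begin{equation}\label{Hinf}
\overline H=n-1-\tfrac12\,\varepsilon(g)R^{-n}+o(R^{-n}).
\end{equation}

For a metric of the form (\ref{dw}) we set $\alpha=a'/a$ and $\beta=b'/b$. Then $H=\alpha+k\beta$ and
\begin{equation}\label{ode}
(aH)'=a\Big(N-\frac{k(k+1)}2\beta^2-\mu\Big),\qquad \mu:=\tfrac12\Scal^g+N .
\end{equation}

\subsection{The Static System}

We consider triples $(\alpha,\beta,v)$ and write
$$h=\alpha+k\beta+v,\qquad H=\alpha+k\beta,\qquad m=v+k\beta .$$
For a doubly warped metric with lapse $\exp\int v\,d\rho$, the static vacuum equations are
\begin{equation}\label{static}
\alpha'=n-h\alpha,\qquad \beta'=n-h\beta,\qquad v'=n-hv,
\end{equation}
together with the constraint $h^2-\alpha^2-k\beta^2-v^2=2N$. For $n=3$ their solutions are those of Linet \cite{Li} and Tian \cite{Ti}. The constraint is preserved by (\ref{static}), and it can be written
\begin{equation}\label{con}
mH=N+\frac{k(k+1)}2\beta^2 .
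\end{equation}
It follows that $H'=N-\frac{k(k+1)}2\beta^2-\alpha H$, which is (\ref{ode}) with $\mu=0$.

Let $\mathcal P$ be the set of solutions of (\ref{con}) with $0\leq\beta<v<\alpha$. On $\mathcal P$ the constraint gives $\beta<1$, $v<\sqrt N$ and $h>n$. The differences $\alpha-\beta$ and $v-\beta$ both solve $y'=-hy$. Hence $\mathcal P$ is invariant under the forward flow, every orbit tends to $(1,1,1)$, and
$$\tau=\frac{v-\beta}{\alpha-\beta}\in(0,1)$$
is constant along orbits.

\stat{Lemma}{The functions $(\beta,\tau)\in[0,1)\times(0,1)$ are coordinates on $\mathcal P$, and $\partial_\tau v>0$, $\partial_\tau h<0$. Along every orbit,
$$\beta'\geq\frac n2(1-\beta^2),\qquad m'>0,\qquad m<n-1 .$$}

\pf At fixed $\beta$, equation (\ref{con}) determines $\alpha$ as a function of $v$, with $d\alpha/dv=-H/m<-1$. So $h$ decreases with $v$, and $\tau$ increases from 0 to 1, both with non-zero derivative. If $\beta>0$ and $\tau\to0$, then $v\to\beta$ and $h$ increases to $\frac n2(\beta+\beta^{-1})$. This gives the bound on $\beta'$. Each level set of $\tau$ is therefore a single orbit, starting at $\beta=0$.

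At that point $\alpha v=N$, so $m'=2N-hm=N-v^2>0$. As $h'=n^2-h^2$, we have $m''=-hm'+(h^2-n^2)m$, and $m'$ stays positive. Finally $m\to n-1$.\eop

\subsection{The Model Metrics}

Let $\ell>0$ and $\lambda>\sqrt N$. We define $\rho_1$ by $\sqrt N\coth(\sqrt N\rho_1)=\lambda$ and set
$$a=\frac\omega{\sqrt N}\sinh(\sqrt N\rho),\qquad b=\ell\qquad\text{for }0\leq\rho\leq\rho_1 .$$
Thus $a(\rho_1)=\omega/\sqrt{\lambda^2-N}$. For $\rho\geq\rho_1$ we continue $a$ and $b$ by the solution of (\ref{static}) with $(\alpha,\beta,v)(\rho_1)=(\lambda,0,\bar\lambda)$, which has $\tau=N/\lambda^2$. We call $(a,b)$ the profile with parameters $(\ell,\lambda)$. It solves (\ref{ode}) with $\mu=0$. It is $C^{1,1}$ but not $C^2$, since $\beta'$ jumps from 0 to $n$ at $\rho_1$.

\stat{Proposition}{Along this profile $a/b$ increases to $\ell_\lambda/\ell$, and
$$H=n-1-\tfrac12\,(\ell/\ell_\lambda)^nF(\ell_\lambda)\,b^{-n}+o(b^{-n})$$
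as $b\to\infty$. Both limits are locally uniform in $\lambda$.}

\pf Let $y=\alpha-\beta$, which decreases from $\lambda$ to 0 on $[\rho_1,\infty)$. The functions $h^2-n^2$ and $y^2$ both solve $z'=-2hz$, so $h^2=n^2+D^2y^2/\lambda^2$. Consequently
$$\xi:=\int_{\rho_1}^\rho y\,d\rho=\int_y^\lambda\frac{dz}{\sqrt{n^2+D^2z^2/\lambda^2}}\ \longrightarrow\ \lambda\theta .$$
Since $h=n\beta+(1+\tau)y$, integration gives
$$\frac ab=\frac{\omega\,e^\xi}{\ell\sqrt{\lambda^2-N}},\qquad b^ny=\ell^n\lambda\,e^{-(1+\tau)\xi}.$$
It remains to note that $\tau\lambda=\bar\lambda$ and that
$$H=h-v=\frac{n-1}n\,h-\frac{(n-1)\tau-1}n\,y,\qquad h=n+O(y^2).$$\eop

When $\ell=\ell_\lambda$, we denote the metric (\ref{dw}) with this profile by $g_\ell$. Then $a/b\to1$. Moreover $\alpha-1$ and $\beta-1$ are constant multiples of $e^{-n\rho}$ up to $O(e^{-2n\rho})$. So $g_\ell$ has the asymptotics of an admissible metric, $\ell(g_\ell)=\ell$, and $\varepsilon(g_\ell)=F(\ell)$ by (\ref{Hinf}).

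\section{Energy-Area Theorem}

In sections 3.1 to 3.3 we fix $\ell\geq0$. Functions of $b$ are also regarded as functions of $\psi=k\log b$, and subscripts denote partial derivatives.

\subsection{A Solution of the Hamilton-Jacobi Equation}

We look for a function $\Psi(b,W)$, defined for $b>0$, $b\geq\ell$, $W>1$, which solves
\begin{equation}\label{HJ}
\Psi\Psi_W=NW+\frac{k\,(\Psi-\Psi_\psi)^2}{2(k+1)W}.
\end{equation}
We split the domain into $\mathcal U_0=\{W\leq(b/\ell)^{n-1}\}$ and its complement $\mathcal U_1$. When $\ell=0$, the set $\mathcal U_1$ is empty.

On $\mathcal U_0$ we write $W=\varrho^{n-1}$ and use the data of the soliton,
\begin{equation}\label{sol}
v=\beta=\sqrt{1-\varrho^{-n}},\qquad \alpha=\frac n{2\beta}-\frac{k\beta}2 .
\end{equation}
On $\mathcal U_1$ we use the profiles with parameters $(\ell,\lambda)$ for $\rho\geq\rho_1$. Along each of them we define $W$ by
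$$W'=mW,\qquad W(\rho_1)=(1-\tau)^{-1/2}.$$

\stat{Proposition}{Exactly one of the curves $\rho\mapsto(b,W)$ passes through each point of $\mathcal U_1$, so that $\alpha,\beta,v$ are functions of $(b,W)$ on the whole domain. The function $\Psi=mW$ is of class $C^1$ up to $b=\ell$. It solves (\ref{HJ}) and satisfies
\begin{equation}\label{grad}
0<\Psi<(n-1)W,\qquad \Psi_W=H,\qquad \Psi_\psi=W(v-\beta)\geq0 .
\end{equation}}

\pf Given (\ref{grad}), we have $\Psi-\Psi_\psi=(k+1)W\beta$, and (\ref{HJ}) becomes the constraint (\ref{con}). On $\mathcal U_0$ all the claims follow by differentiating (\ref{sol}). So we assume $\ell>0$.

Put $q=W(v-\beta)$. By (\ref{static}) and (\ref{con}), along each profile we have
$$W'=\Psi,\quad \psi'=k\beta,\quad \Psi'=HW'+q\psi',\quad q'=-\alpha q,\quad H'=N-\tfrac{k(k+1)}2\beta^2-\alpha H .$$
These are the characteristic equations of (\ref{HJ}), with $H$ and $q$ in the roles of $\Psi_W$ and $\Psi_\psi$. Consider the 1-form $d\Psi-H\,dW-q\,d\psi$ in the variables $(\rho-\rho_1,\tau)$. It vanishes on $\partial_\rho$. As always in the method of characteristics \cite[Section 3.2]{Ev}, its value $z$ on $\partial_\tau$ solves a linear equation, here $z'=-\alpha z$. On the initial curve $\psi$ is constant, $\Psi=\sqrt{N(W^2-1)}$ and $H=NW/\Psi$, so $z=0$ there. Hence
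\begin{equation}\label{strip}
d\Psi=H\,dW+q\,d\psi .
\end{equation}

In the coordinates $(\beta,\tau)$ we have
\begin{equation}\label{xW}
x:=\log\frac b\ell=\int_0^\beta\frac{\beta\,d\beta}{n-h\beta},\qquad
\log W=(n-1)x-\frac12\log(1-\tau)+\int_0^\beta\frac{(v-\beta)\,d\beta}{n-h\beta}.
\end{equation}
By the lemma of section 2.2, $\partial_\beta x>0$ and $\partial_\tau x<0$ for $\beta>0$, while $\partial_\beta m>0$ and $\partial_\tau m>0$. So $(x,\tau)\in(0,\infty)\times(0,1)$ are coordinates, and $m$ has positive $\tau$-derivative at fixed $x$. At fixed $x$, equation (\ref{strip}) reads $W\,dm=(\alpha-v)\,dW$. Thus $W$ has positive $\tau$-derivative at fixed $x$ as well.

If $\tau\to1$, then $W\to\infty$ by (\ref{xW}). If $\tau\to0$, then $n-h\beta$ decreases to $\frac n2(1-\beta^2)$ and $v-\beta$ tends boundedly to 0. Locally uniformly in $x>0$ we obtain
$$\beta\to\sqrt{1-e^{-nx}},\qquad v-\beta\to0,\qquad W\to e^{(n-1)x}.$$
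It follows that $(x,\tau)\mapsto(b,W)$ is a diffeomorphism onto $\mathcal U_1\cap\{b>\ell\}$. There (\ref{grad}) follows from (\ref{strip}) and the lemma.

The same limits show that $\alpha,\beta,v$ tend to the values (\ref{sol}) on the curve separating $\mathcal U_1$ from $\mathcal U_0$. They are also continuous up to $b=\ell$. Indeed $x\geq\beta^2/2n$, so $x\to0$ forces $\beta\to0$ and then $\tau\to1-W^{-2}$. Hence $\Psi$ and its gradient are continuous on the whole domain.\eop

For $a>0$ we define
$$\mathcal H(a,b)=\sup_{W>1}\frac{\Psi(b,W)+\omega/a}W .$$

\subsection{A Gauss-Bonnet Inequality}

\stat{Proposition}{Let $\Sigma$ be a smooth compact Riemannian disc. Let $\psi=k\log b$ be a smooth function that satisfies (\ref{curv}) and $b\geq\ell$. Then the average of $H=\kappa+\partial_\nu\psi$ over $\partial\Sigma$ satisfies
$$\overline H\leq\mathcal H\Big(\frac{|\partial\Sigma|}s,\ \max_{\partial\Sigma}b\Big).$$}

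\pf Fix $W_0>1$ and put $W_1=W_0\exp(n\,\mathrm{diam}\,\Sigma)$. Let $P(x,W)$ be a smooth function on $\Sigma\times\mathbb R$ which is $C^1$-close to $\Psi(b(x),W)$ on $\Sigma\times[W_0,W_1]$. We take it bounded between positive constants, with bounded derivatives. In particular $P\leq nW$ on $\Sigma\times[W_0,W_1]$.

\medskip\noindent\textbf{The weight.} Let $W_*\in[W_0,W_1]$. For a Lipschitz path $c:[0,1]\to\Sigma$ starting on $\partial\Sigma$, we solve
$$\dot y=-P(c,y)\,|\dot c|,\qquad y(0)=W_* .$$
Let $W(x)$ be the maximum of $y(1)$ over all such paths ending at $x$. The number $\min W$ depends continuously on $W_*$. It is less than $W_0$ for $W_*=W_0$, and at least $W_0$ for $W_*=W_1$. We choose $W_*$ so that $\min W=W_0$.

The function $W$ has the usual properties of the negative of a distance function. It is Lipschitz, and $|\nabla W|=P(x,W)$ wherever it is differentiable. It equals $W_*$ on $\partial\Sigma$, and it is smooth near $\partial\Sigma$ by the method of characteristics. Every point is joined to $\partial\Sigma$ by a path along which $W$ increases, namely a reversed optimal path.

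Moreover $W$ is semiconvex. To see this near an interior point, move the paths by a smooth family of diffeomorphisms which fix $\partial\Sigma$ and act as translations in a chart near that point. For paths of bounded length, $y(1)$ is then a function of the endpoint with uniformly bounded second derivatives. Locally, $W$ is the supremum of these functions.

Let $\nu=\nabla W/|\nabla W|$. By Alexandrov's theorem \cite{EG} we may differentiate the equation $|\nabla W|=P$ almost everywhere, which gives
\begin{equation}\label{Wnn}
\Hess W(\nu,\nu)=PP_W+\langle\nabla_xP,\nu\rangle .
\end{equation}

\medskip\noindent\textbf{Smoothing.} Mollification, a partition of unity and a small perturbation yield smooth Morse functions $W_j$ with the following properties. They equal $W$ near $\partial\Sigma$, they converge uniformly to $W$, and $\Hess W_j\geq-C$. Their first and second derivatives converge to those of $W$ almost everywhere. Finally, $\nabla W_j(x_j)\to\nabla W(x)$ whenever $x_j\to x$ and $W$ is differentiable at $x$. We put $\nu_j=\nabla W_j/|\nabla W_j|$.

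For a regular value $t\in(\min W_j,W_*)$, let $\Omega_{j,t}$ be the complement of that component of $\{W_j>t\}$ which contains $\partial\Sigma$. It is a non-empty disjoint union of closed discs. The Gauss-Bonnet theorem gives
$$2\pi\leq\int_{\Omega_{j,t}}K+\int_{\partial\Omega_{j,t}}\mathrm{div}\,\nu_j .$$
We integrate in $t$ and use the coarea formula. With $G_j=\bigcup_t\partial\Omega_{j,t}$, we get
\begin{equation}\label{GB}
2\pi(W_*-\min W_j)\leq\int\Big(\int_{\Omega_{j,t}}K\Big)dt+\int_{G_j}\big(\Delta W_j-\Hess W_j(\nu_j,\nu_j)\big).
\end{equation}
For large $j$, a given point $x$ lies in $\Omega_{j,t}$ if $W(x)<t$. It does not if $W(x)>t$, because of the increasing path from $x$ to $\partial\Sigma$. So the first term on the right of (\ref{GB}) tends to $\int_\Sigma(W_*-W)K$.

Next let $x$ be an interior point where $W$ is differentiable. There is a short segment from $x$, in the direction $\nu$, along which $W$ and all $W_j$ with $j$ large increase strictly. We continue this segment by an increasing path of $W$ up to $\partial\Sigma$. For large $j$, the resulting path stays in $\{W_j>W_j(x)\}$ after leaving $x$. Hence $x\in G_j$, unless $W_j(x)$ is one of the finitely many critical values. It follows that the area of $\Sigma\setminus G_j$ tends to 0.

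The last integrand in (\ref{GB}) is the tangential component of $\Hess W_j$, so it is at least $-C$. We may therefore replace $G_j$ by $\Sigma$ in (\ref{GB}), at the cost of a term $o(1)$. Now $\int_\Sigma\Delta W_j=\int_{\partial\Sigma}P$, and Fatou's lemma applies to $\Hess W_j(\nu_j,\nu_j)$. In the limit,
$$2\pi(W_*-W_0)\leq\int_\Sigma(W_*-W)K+\int_{\partial\Sigma}P-\int_\Sigma\Hess W(\nu,\nu).$$

\medskip\noindent\textbf{Conclusion.} We substitute the identities
$$\int_\Sigma K=2\pi-\int_{\partial\Sigma}\kappa,\qquad W_*\int_{\partial\Sigma}\partial_\nu\psi=\int_\Sigma(W\Delta\psi+P\,\partial_\nu\psi).$$
Together with (\ref{curv}) and (\ref{Wnn}), they lead to
$$\int_{\partial\Sigma}(W_*H-P)-2\pi W_0\leq\int_\Sigma\Big(NW-\frac{k+1}{2k}W|\nabla\psi|^2+P\,\partial_\nu\psi-\langle\nabla_xP,\nu\rangle-PP_W\Big).$$
Up to an error controlled by the $C^1$ distance between $P$ and $\Psi$, the integrand is at most
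$$NW-\Psi\Psi_W+(\Psi-\Psi_\psi)z-\frac{k+1}{2k}Wz^2,\qquad z=\partial_\nu\psi .$$
By (\ref{HJ}), the maximum of this expression over $z\in\mathbb R$ is 0. We divide by $W_*|\partial\Sigma|$ and use that $\Psi$ is non-decreasing in $b$. The proposition follows when $P\to\Psi$ and then $W_0\to1$.\eop

\subsection{Behaviour at Infinity}

We introduce the function
$$\mathfrak a(b,W)=\frac\omega{W\Psi_W-\Psi}=\frac\omega{W(\alpha-v)} .$$
On $\mathcal U_0$ it equals $\ell_*\varrho\beta$. On $\mathcal U_1$ it equals the function $a$ of the profile through $(b,W)$. Indeed $aW(\alpha-v)$ is constant for $\rho\geq\rho_1$, and its value at $\rho_1$ is $\omega$.

\stat{Lemma}{The supremum defining $\mathcal H(a,b)$ is attained. At any maximizer we have $\mathfrak a(b,W)=a$ and $\mathcal H(a,b)=\Psi_W(b,W)$. If $\ell=0$ or $\ell>\ell_*$, and if $b\to\infty$ with $a/b\to1$, then
$$\mathcal H(a,b)=n-1-\tfrac12F(\ell)\,b^{-n}+o(b^{-n}).$$}

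\pf The derivative of $W\mapsto(\Psi+\omega/a)/W$ is $\omega W^{-2}(\mathfrak a^{-1}-a^{-1})$. At fixed $b$, we have $\mathfrak a\to0$ as $W\to1$ and $\mathfrak a\to\infty$ as $W\to\infty$. This proves the first two claims.

Suppose $\ell=0$. At a maximizer $a=\ell_*\varrho\beta$, so $\varrho=(b/\ell_*)(1+o(1))$. By (\ref{sol}), $\Psi_W=n-1+\frac12\varrho^{-n}+O(\varrho^{-2n})$, which is the claim.

Suppose $\ell>\ell_*$. On $\mathcal U_0$ we have $\mathfrak a/b\leq\ell_*/\ell<1$, so the maximizers eventually lie in $\mathcal U_1$. The parameter $\lambda$ of the corresponding profile satisfies
$$\frac\omega{\ell\sqrt{\lambda^2-N}}\leq\frac ab\leq\frac{\ell_\lambda}\ell .$$
Hence $\lambda$ stays in a compact subset of $(\sqrt N,\infty)$. The proposition of section 2.3 now shows that $\ell_\lambda\to\ell$, and it gives the expansion of $\Psi_W=H$.\eop

\subsection{End of the Proof}

\noindent\textsc{Proof of (i).} We take $\ell=\ell(g)$ if $\ell(g)>\ell_*$, and $\ell=0$ otherwise. In both cases $F(\ell)=F(\ell(g))$. We apply the proposition of section 3.2 to the disc bounded by $\{r=R\}$. By (\ref{Hinf}) and the lemma above,
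$$n-1-\tfrac12\varepsilon(g)R^{-n}\leq n-1-\tfrac12F(\ell)R^{-n}+o(R^{-n}).$$
It remains to let $R\to\infty$.\eop

\noindent\textsc{Proof of (ii).} Choose $\ell'>\max(\ell,\ell_*)$ with $F(\ell')<F(\ell)+\eta$, and $t_0$ with $\ell'e^{-t_0}<\ell$. Quantities belonging to $g_{\ell'}$ carry a hat.

Let $\beta_j$ be smooth odd functions which are positive on $(0,\infty)$, equal to $\hat\beta$ on $[\rho_1+1,\infty)$, and converge uniformly to $\hat\beta$ on $[0,\infty)$. Let $\zeta\geq0$ be smooth, supported in $[1,2]$, with integral 1. The drawstring is given by
$$\zeta_j(\rho)=\frac1{j\rho}\,\zeta\Big(-\frac{\log\rho}j\Big).$$
This function is supported in $[e^{-2j},e^{-j}]$, with $\int\zeta_j=1$ and $\int\rho\,\zeta_j^2=O(1/j)$.

For $t\in[0,t_0]$ we put $\beta=\beta_j+t\zeta_j$ and solve the linear system
$$a'=p-k\beta a,\qquad p'=\Big(N-\frac{k(k+1)}2\beta^2\Big)a,\qquad a(0)=0,\quad p(0)=\omega .$$
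We also let $b'=\beta b$, with a normalization to be fixed below. By (\ref{ode}), the metric (\ref{dw}) is vacuum as long as $a>0$. It is smooth at $\rho=0$, since $a$ is odd and $b$ is even there.

As $\beta\geq0$, the first equation gives $|a(\rho)|\leq\rho\max_{[0,\rho]}|p|$. On $[0,e^{-j}]$ the second equation then gives $|p-\omega|\leq O(1/j)\max|p|$. So $(a,p)\to(0,\omega)$ uniformly on this interval. Beyond it the coefficients converge uniformly. Hence $(a,p)\to(\hat a,\hat a\hat H)$ on $[0,\rho_1+1]$, uniformly in $\rho$ and $t$. For large $j$ we deduce that $p>0$ there, and therefore that $a>0$ for $\rho>0$.

On $[\rho_1+1,\infty)$ the function $a$ solves the same linear equation as $\hat a$. Thus
$$a=\hat a\Big(c_1+c_2\int_\rho^\infty\hat a^{-2}\,\hat b^{-k}\Big),\qquad (c_1,c_2)\to(1,0),$$
and $a$ stays positive for large $j$. We normalize $b$ by $b=c_1\hat b$ on this interval. The resulting metric is admissible. Its mean curvature is $H=\hat H-(c_2/c_1)\hat b^{-n}+o(\hat b^{-n})$. Uniformly in $t$, we get
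$$\varepsilon(g)=c_1^n\Big(F(\ell')+\frac{2c_2}{c_1}\Big)\longrightarrow F(\ell'),\qquad \ell(g)=b(0)\longrightarrow\ell'e^{-t}.$$
Finally $b(0)$ is continuous in $t$. For large $j$, some $t\in[0,t_0]$ therefore gives $\ell(g)=\ell$.\eop

\section{Rigidity Theorem}

\stat{Theorem}{Let $g$ be doubly warped and admissible, except that $a,b$ need only be locally $C^{1,1}$. Then $\varepsilon(g)=F(\ell(g))$ if and only if $g$ is the AdS soliton or one of the metrics $g_\ell$.}

\pf We already know that these metrics give equality. Conversely, assume equality. Let $\ell=\min b$ if $\min b>\ell_*$, and $\ell=0$ otherwise. In this proof $a,b,\beta,H,\mu$ refer to $g$. We write $\tilde\beta=(\Psi-\Psi_\psi)/((k+1)W)\geq0$ for the function of $(b,W)$ that was called $\beta$ in section 3.1.

Let $W>1$ solve $W'=\Psi(b,W)$ on some interval $[\rho_0,\infty)$, and put $J=a(WH-\Psi)$. By (\ref{ode}) and (\ref{HJ}), almost everywhere
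\begin{equation}\label{J}
J'=-aW\Big(\mu+\frac{k(k+1)}2(\beta-\tilde\beta)^2\Big)\leq0 .
\end{equation}
For $\rho_0=0$ we have $J(0)=\omega W(0)$. Letting $W(0)\to1$, we find $H\leq\mathcal H(a,b)$ for all $\rho>0$.

We claim that $J\geq\omega$ for every solution $W$. Otherwise there is $\omega'\in(0,\omega)$ such that $J\leq\omega'$ for all large $\rho$. Then $H\leq\mathcal H(a,b)$ holds for large $\rho$ with $\omega'$ in place of $\omega$; note that $\Psi$ does not depend on $\omega$. By the lemma of section 3.3, $\varepsilon(g)$ is at least the value of $F(\ell)$ computed with $\omega'$. This value is strictly larger than the one computed with $\omega$ (cf. section 5.1), a contradiction.

Now fix $\rho_0>0$, and start $W$ at a maximizer for $\mathcal H(a(\rho_0),b(\rho_0))$. Then $J(\rho_0)\leq\omega$, so $J\equiv\omega$ on $[\rho_0,\infty)$. By (\ref{J}), $\mu=0$ and $\beta=\tilde\beta$ there. The claim also shows that $W(\rho)$ remains a maximizer, so that $a=\mathfrak a(b,W)$. Since $\rho_0$ is arbitrary, $g$ is vacuum and $b$ is non-decreasing.

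Suppose $\ell=0$, and write $W=\varrho^{n-1}$. Then $\varrho'/\varrho=\beta=\sqrt{1-\varrho^{-n}}$ and $a=\ell_*\varrho\beta$. As $a/b\to1$, we get $b=\ell_*\varrho$, and $g$ is the soliton.

Suppose $\ell>\ell_*$. As $a/b\to1$, the point $(b,W)$ lies in $\mathcal U_1$ for large $\rho$. The system $b'=\tilde\beta b$, $W'=\Psi$ is smooth on $\mathcal U_1\cap\{b>\ell\}$, and its solutions there are the profiles. So $g$ follows one profile, whose parameter must satisfy $\ell_\lambda=\ell$. Going backwards, it does so until $\rho=\rho_0$ or $b=\ell$. On that part of the profile $a\geq\omega/\sqrt{\lambda^2-N}$, so the second case occurs when $\rho_0$ is small. On the remaining interval $b=\ell$ by monotonicity, and (\ref{ode}) reads $a''=Na$. Thus $g=g_\ell$.\eop

\section{Appendix}

\subsection{Monotonicity Properties of $F$}

Here primes denote derivatives in $\lambda$. We have $\theta=\int_0^1(n^2+D^2z^2)^{-1/2}dz$, and we put $I=\int_0^1z^2(n^2+D^2z^2)^{-3/2}dz$. Then
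$$\theta=\frac1{h_0}+D^2I,\qquad \theta'=-\frac{\lambda^2-\bar\lambda^2}\lambda\,I,\qquad I\leq\frac1{nh_0^2}.$$
The first two identities give
$$(\log\ell_\lambda)'=(2\bar\lambda^2-n)I-\frac{2\bar\lambda}{\lambda^2-\bar\lambda^2},\qquad (h_0\theta)'=\frac{\lambda-\bar\lambda}\lambda\Big(\frac1{h_0}-n^2I\Big).$$
Since $\bar\lambda<n$, we have $(2\bar\lambda^2-n)I<2\bar\lambda/h_0^2$, so $\ell_\lambda$ is strictly decreasing. It tends to $\infty$ as $\lambda\to\sqrt N$. As $\lambda\to\infty$, both $\lambda\theta$ and $h_0\theta$ equal $\log(2\lambda/n)+o(1)$. Hence $\ell_\lambda\to\ell_*$ and $F(\ell_\lambda)\to-\ell_*^n$.

At $\ell=\ell_\lambda$ the same formulae yield
$$\ell\,\frac d{d\ell}\big(\ell^{-n}F\big)=2(\lambda-\bar\lambda)\,e^{-h_0\theta}>0,\qquad \frac{dF}{d\ell}=2(n-2)\bar\lambda\,e^{-h_0\theta}\ell^{n-1}>0 .$$
As $\ell^{-n}F(\ell)$ depends only on $\ell/\omega$, the number $F(\ell)$ is strictly decreasing in $\omega$ at fixed $\ell$. For $\ell\leq\ell_*$ this is clear from the definition.

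\subsection{Comparison with the Numerical Results when $n=3$}

We follow the normalization $|T|=2\pi$ of \cite{HWY}. The bubble is then a circle of length $L=2\pi\ell$, and the infimum of the energy is $E_{\min}(L)=\frac s8F(L/2\pi)$. With $L_*=8\pi^2/(3s)$ we obtain
$$E_{\min}(L)=-\frac{8\pi^3}{27s^2}\qquad\text{for }0<L\leq L_* .$$
The function $E_{\min}$ changes sign for $\lambda=\sqrt6$, that is, at
$$L=\frac{\sqrt3}2\,(2+\sqrt3)^{1/\sqrt3}\,L_*\approx1.85\,L_* .$$
When $\lambda\to\sqrt3$ we have $e^{-h_0\theta}\to\frac13$. Therefore
$$E_{\min}(L)\sim\frac{sL^3}{96\sqrt3\,\pi^3}\approx1.94\times10^{-4}\,sL^3\qquad\text{as }L\to\infty .$$
The value reported in \cite{HWY} is $2.4\times10^{-4}\,sL^3$. It was obtained from a finite-dimensional family of polynomial profiles, and such a family only gives an upper bound for the infimum.

\end{document}
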